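\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsfonts}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\genus}{\mathsf{genus}}
\DeclareMathOperator{\im}{\mathsf{Im}}
\newcommand{\num}{\mathsf{num}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\surface}{\mathbb S}

\title[Counting maps with syllables]{Counting maps from a surface to a graph with syllables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction and results}
Throughout, $\F$ is a free group of finite rank at least two. Let $P$ be a finitely generated subgroup of a finitely generated group $H$. A homomorphism $P\to\F$ may have infinitely many extensions to $H$. Sela found that a uniform bound appears once extensions are counted up to a suitable equivalence and the degenerate ones are discarded.

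\begin{thm}[Sela \cite{sela}; see {\cite[Theorem 1.1]{bf}}]\label{t:sela}
If $P$ lies in no proper free factor of $H$, then there are an integer $N(H,P)$ and finitely many proper quotients of $H$ with the following property. Among the equivalence classes of extensions of any given $P\to\F$, at most $N(H,P)$ contain no member that factors through one of these quotients.
\end{thm}

Sela asked whether these integers can be forced to be arbitrarily large. Bestvina and Feighn \cite{bf} showed that they can: a genus $g$ surface, relative to its boundary, gives at least $2^g$ classes. They also showed that this happens with boundary values that bound no surface of smaller genus. We give a short proof of both results. Theorem~\ref{t:sela} serves only to define $N(H,P)$.

We first recall the definitions of \cite{bf}. For $g\ge1$, let $H_g$ be free on $a_1,b_1,\dots,a_g,b_g$, and put
$$\partial_g=[a_1,b_1]\cdots[a_g,b_g],\qquad P_g=\langle\partial_g\rangle,$$
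where $[a,b]=aba^{-1}b^{-1}$. Thus $H_g$ is the fundamental group of the orientable genus $g$ surface $\surface_g$ with one boundary circle, and $\partial_g$ is the class of that circle. No proper free factor of $H_g$ contains $\partial_g$.\footnote{The class of $\partial_g$ in $[H_g,H_g]/[H_g,[H_g,H_g]]\cong\Lambda^2\Z^{2g}$ is the nondegenerate form $\sum a_i\wedge b_i$. An element of $[H_g,H_g]$ that lies in a proper free factor $A$ lies in $[A,A]$, and so has degenerate class.} A homomorphism $h:H_g\to\F$ with $h(\partial_g)=x$ is a {\it genus $g$ representation of $x$}.

\begin{definition}\label{d:twist}
Suppose that $H_g$ splits as an amalgam $A*_CB$, or as an HNN extension $\langle A,t\mid t^{-1}ct=\theta(c),\ c\in C\rangle$, where $C\le A$ is cyclic and $\partial_g\in A$. Let $h$ be a representation and let $z\in\F$ centralize $h(C)$. The associated {\it fractional Dehn twist} of $h$ is the representation $h'$ that agrees with $h$ on $A$ and satisfies
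$$h'(b)=zh(b)z^{-1}\ \ (b\in B),\qquad\text{respectively}\qquad h'(t)=zh(t).$$
Twisting by $z^{-1}$ recovers $h$. We write $\sim$ for the equivalence relation generated by twists; it is the relation meant in Theorem~\ref{t:sela} for $(H_g,P_g)$.
\end{definition}

\begin{definition}
A subgroup $S$ of a free group is {\it root-closed}\footnote{The term used in \cite{bf} is {\it primitive}.} if $t^n\in S$ with $n\ge1$ implies $t\in S$. A representation is {\it admissible} if it is injective and has root-closed image. It is {\it $\sim$-injective} if its whole equivalence class consists of injections.

Let $\num_g\,x$ count the equivalence classes of $\sim$-injective genus $g$ representations of $x$, and let $\num'_g\,x$ count the images of admissible ones. Put
$$f_\F(g)=\sup_{x\in\F}\num_g\,x,\qquad f'_\F(g)=\sup_{x\in\F}\num'_g\,x.$$
\end{definition}

An injection factors through no proper quotient, so $N(H_g,P_g)\ge f_\F(g)$. The next proposition, which is \cite[Proposition 1.7]{bf}, gives $\num_g\,x\ge\num'_g\,x$. We prove it directly from the definition. Here and below we use two basic facts about free groups: commuting elements are powers of a common element, and $s^n=t^n$ with $n\ge1$ implies $s=t$.

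\begin{prop}\label{p:twist}
Equivalence preserves admissibility, and equivalent admissible representations have the same image.
\end{prop}

\begin{proof}
Let $h'$ be a single twist of an admissible $h$. If $C=1$ then $A$ is a free factor containing $\partial_g$, so $A=H_g$ and $h'=h$. Otherwise let $c$ generate $C$. As $z$ commutes with $h(c)\ne1$, we have $z^n=h(c)^m$ for some $n\ge1$ and $m\in\Z$. By admissibility $z=h(\zeta)$ for some $\zeta$ with $\zeta^n=c^m$. Then $h'(\zeta)^n=h'(c)^m=z^n$, so $h'(\zeta)=z$ as well. Hence
$$\im h=\langle\im h,z\rangle=\langle\im h',z\rangle=\im h'.$$
Finally, $h'$ is injective because it maps $H_g$ onto a free group of the same rank.
\end{proof}

The first result of Bestvina and Feighn is the following.

\begin{thm}\label{t:main}
We have $f'_\F(1)\ge2$, and $f'_\F(m+n)\ge f'_\F(m)f'_\F(n)$ for all $m,n\ge1$.
\end{thm}

\begin{cor}
For every $g$, $N(H_g,P_g)\ge f_\F(g)\ge f'_\F(g)\ge2^g$.
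\end{cor}

Their second result concerns representations of least possible genus.

\begin{definition}
For $x\in[\F,\F]$, let $\genus x$ be the least number of commutators with product $x$. Representations of $x$ of this genus are {\it minimal}. Put
$$\hat f_\F(g)=\sup_{\genus x=g}\num_g\,x,\qquad \hat f'_\F(g)=\sup_{\genus x=g}\num'_g\,x.$$
\end{definition}

\begin{thm}\label{t:minimal}
We have $\hat f'_\F(1)\ge2$, and $\hat f'_\F(m+n)\ge\hat f'_\F(m)\hat f'_\F(n)$ for all $m,n\ge1$.\footnote{In the arXiv statement of \cite[Theorem 1.12]{bf} the hat on the last factor is missing. The inequality proved there is the one given here.}
\end{thm}

\begin{cor}
For every $g$, $N(H_g,P_g)\ge\hat f_\F(g)\ge\hat f'_\F(g)\ge2^g$.
\end{cor}

We also recover the fact that none of $f_\F$, $f'_\F$, $\hat f_\F$, $\hat f'_\F$ depends on $\F$.

The plan is that of \cite{bf}: find an example in genus 1, multiply examples in $\F*\F$, and return to $\F$ by an embedding that has root-closed image and preserves genus. The difficulty is in the last step. In \cite[\S\S4--6]{bf} it is handled with small cancellation maps, labeled graphs, and a two-stage surgery on pairings of the letters of a word. We use instead an explicit embedding with many set-theoretic left inverses $\rho_k$. Each $\rho_k$ respects inversion, and any given product of two elements is respected by all but three of them. So some $\rho_k$ carries a given product of commutators back to a product of commutators, and roots come back in the same way. The embedding depends only on the rank and the genus, and not on the word. We also replace the computer-found genus 1 example of \cite{bf} by one that can be checked at sight.

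The ingredients have a history. The embedding is given by words of the kind Merzlyakov \cite{merzlyakov} used to study the positive theory of free groups, and the idea of turning one undisturbed marker into a variable is his; see also \cite{km}. The maps $\rho_k$ are instances of Rolli's syllable maps \cite[\S5]{rolli}, and Lemma~\ref{l:three} uses his cancellation argument. Families of functions of which all but boundedly many respect a given product go back to Rhemtulla \cite{rhemtulla}. Our contribution is to combine these so that one lemma does the work of \cite[\S\S4--6]{bf}. In related directions, Calegari and Walker \cite{cw} show that random homomorphisms of free groups preserve stable commutator length. Duncan and Vdovina \cite{dv} find words that fit more than $g!$ Wicks forms for large $g$, but leave open how these behave under fractional Dehn twists.

\section{Syllables}\label{s:syllables}
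Fix a basis of $\F$ and two of its letters $u,v$, and write $U=u^{-1}$, $V=v^{-1}$. Each $y\in\F$ is uniquely a product $s_1\cdots s_\ell$ of nontrivial powers of basis letters in which neighbors are powers of different letters. The $s_j$ are the {\it syllables} of $y$.

Let $\E$ be a second free group, with basis $e_1,\dots,e_r$. For each $k\ge1$ we define a function $\rho_k:\F\to\E$. Set
$$\rho_k\big(u^{\pm(kr+i)}\big)=e_i^{\pm1}\qquad(1\le i\le r),$$
and $\rho_k(s)=1$ for every other power $s$ of a basis letter. For $y$ with syllables $s_1,\dots,s_\ell$, set $\rho_k(y)=\rho_k(s_1)\cdots\rho_k(s_\ell)$. Two properties are immediate:
\begin{itemize}
\item $\rho_k(y^{-1})=\rho_k(y)^{-1}$ for all $y$ and $k$;
\item if $s$ is a power of a basis letter, then $\rho_k(s)\ne1$ for at most one $k$.
\end{itemize}

\begin{lemma}\label{l:three}
Given $y_1,\dots,y_n\in\F$, the equation
$$\rho_k(y_1\cdots y_n)=\rho_k(y_1)\cdots\rho_k(y_n)$$
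fails for at most $3(n-1)$ values of $k$.
\end{lemma}

\begin{proof}
By induction it suffices to treat $n=2$. Write $y_1=pc$ and $y_2=c^{-1}q$, cutting both words between syllables, with $c$ as long as possible. Then $y_1y_2=pq$ and $\rho_k(y_1)\rho_k(y_2)=\rho_k(p)\rho_k(q)$.

The syllables of $pq$ are those of $p$ followed by those of $q$, unless the last syllable $s$ of $p$ and the first syllable $s'$ of $q$ are powers of the same letter. In that case $ss'\ne1$ by the choice of $c$, and the only change is that $s,s'$ merge into the syllable $ss'$. So the equation holds whenever $\rho_k(s)=\rho_k(s')=\rho_k(ss')=1$, which excludes at most three values of $k$.
\end{proof}

\section{Genus 1}\label{s:genus1}
That $f'_\F(1)\ge2$ is due to Lyndon and Wicks \cite{lw}. We use a shorter word than theirs. It is the boundary of the cross in Figure~\ref{f:cross}, a polyomino well known to tile the plane by translations in two ways; see \cite{bbgl}.

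\begin{prop}\label{p:genus1}
The element
$$x=uvu\,vUv\,UVU\,VuV=[uvu,vUv]=u\,[vuv,UvU]\,U$$
has $\genus x=1$ and $\num'_1\,x\ge2$.
\end{prop}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.8]
\draw[thick] (0,0)--(1,0)--(1,1)--(2,1)--(2,2)--(1,2)--(1,3)--(0,3)--(0,2)--(-1,2)--(-1,1)--(0,1)--cycle;
\foreach \p in {(0,0),(2,1),(1,3),(-1,2)} \fill \p circle (3.5pt);
\foreach \p in {(1,0),(2,2),(0,3),(-1,1)} \filldraw[fill=white] \p circle (3.5pt);
\node[below] at (.5,0) {$u$};
\node[right] at (1,.5) {$v$};
\end{tikzpicture}
\caption{The word $x$, with $u$ a step east and $v$ a step north. The black and white dots give its two commutator forms.}
\label{f:cross}
\end{figure}

Define $h_1:H_1\to\F$ by $a_1\mapsto uvu$, $b_1\mapsto vUv$. The proposition rests on one lemma.

\begin{lemma}\label{l:cross}
The representation $h_1$ is admissible, and every element of its image has length divisible by $3$.
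\end{lemma}

\begin{proof}
Call $uvu$, $vUv$, $UVU$, $VuV$ {\it blocks}. Two blocks multiply without cancellation unless they are mutually inverse. So $h_1$ is injective, it takes cyclically reduced words to cyclically reduced words, and the reduced words in $\im h_1$ are concatenations of blocks. Observe that
\begin{equation}\label{e:blocks}
\begin{aligned}
&\text{blocks begin with }uv,\ vU,\ UV,\ Vu\\
&\text{and end with }vu,\ Uv,\ VU,\ uV,
\end{aligned}
\end{equation}
and that these two lists are disjoint.

Suppose $1\ne t^n\in\im h_1$ with $n\ge1$. After conjugating by an element of $\im h_1$, we may assume that $t^n$ is cyclically reduced, and hence so is $t$. The word $t^{2n}$ is a concatenation of blocks. By periodicity, its first block $\beta$ appears again immediately after the first $|t|$ letters. If $|t|\equiv1\pmod 3$, then the first two letters of $\beta$ end a block. If $|t|\equiv2\pmod 3$, then the last two letters of $\beta$ begin a block. Both contradict \eqref{e:blocks}. So $3$ divides $|t|$, and $t$ is a concatenation of blocks.
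\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:genus1}]
As a nontrivial commutator, $x$ has genus 1. Interchanging $u$ and $v$ takes $uvu$ to $vuv$ and $vUv$ to $(UvU)^{-1}$. Thus
$$h_2:\quad a_1\mapsto u(vuv)U,\qquad b_1\mapsto u(UvU)U$$
differs from $h_1$ by automorphisms of $H_1$ and of $\F$, and so is a second admissible representation of $x$. The images are different because $h_2(a_1)=uvuvU$ has length $5$.
\end{proof}

\section{Higher genus}\label{s:higher}
This section completes the proof of Theorem~\ref{t:main} by establishing:

\begin{prop}\label{p:product}
For $m,n\ge1$, $f'_\F(m+n)\ge f'_\F(m)f'_\F(n)$.
\end{prop}

\begin{definition}
For $\E$ as in Section~\ref{s:syllables} and $K\ge9$, let $\phi=\phi_K:\E\to\F$ be the homomorphism with
$$\phi(e_i)=v^i\,u^{r+i}\,v^i\,u^{2r+i}\,v^i\cdots v^i\,u^{Kr+i}\,v^i\qquad(1\le i\le r).$$
\end{definition}

\begin{lemma}\label{l:phi}\leavevmode
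\begin{enumerate}
\item\label{i:inverse} $\rho_k(\phi(x))=x$ for all $x\in\E$ and $1\le k\le K$. In particular, $\phi$ is injective.
\item\label{i:roots} The image of $\phi$ is root-closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{i:inverse}): Apply $\phi$ letter by letter to the reduced word $x$. Where $e_i^{\epsilon}$ is followed by $e_j^{\delta}$, with $\epsilon,\delta=\pm1$, two syllables merge into $v^{\epsilon i+\delta j}$. This is nontrivial since $x$ is reduced. So the powers of $u$ in the factors all survive as syllables of $\phi(x)$. Those of the factor $\phi(e_i^{\pm1})$ contribute exactly $e_i^{\pm1}$ to $\rho_k(\phi(x))$.

(\ref{i:roots}): Suppose $t^n=\phi(x)$ with $n\ge1$. Write $t=cwc^{-1}$, where $w$ has as few syllables as possible. Then either the first and last syllables of $w$ are powers of different letters, or $w$ is a power of one letter. The equation $\rho_k(w^n)=\rho_k(w)^n$ holds for every $k$ in the first case. In the second, both sides are trivial for all but at most two $k$. Applying Lemma~\ref{l:three} to $c\cdot w^n\cdot c^{-1}$ excludes at most six more values. As $K\ge9$, there remains a $k\le K$ with
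$$x=\rho_k(cw^nc^{-1})=s^n,\qquad\text{where }s=\rho_k(c)\rho_k(w)\rho_k(c)^{-1}.$$
Then $t^n=\phi(s)^n$, and so $t=\phi(s)$.
\end{proof}

Only the first inequality of the next corollary is needed for Theorems~\ref{t:main} and~\ref{t:minimal}.

\begin{cor}\label{c:independent}
For $x\in\E$ and $g\ge1$,
$$\num'_g\,\phi(x)\ge\num'_g\,x\qquad\text{and}\qquad\num_g\,\phi(x)\ge\num_g\,x.$$
Consequently $f'_\F$ and $f_\F$ are the same for all $\F$.
\end{cor}

\begin{proof}
By Lemma~\ref{l:phi}, $\phi$ takes root-closed subgroups to root-closed subgroups, and distinct subgroups to distinct subgroups. This gives the first inequality.

For the second, let $h:H_g\to\E$ be injective. Composition with $\phi$ takes twists of $h$ to twists of $\phi h$. Conversely, consider a twist of $\phi h$ by $z$. As in Proposition~\ref{p:twist}, either $C=1$ and nothing changes, or a positive power of $z$ lies in $\phi h(C)$. In the latter case $z=\phi(z')$ for some $z'$ centralizing $h(C)$, so the twist comes from one of $h$. Therefore, if $h$ is $\sim$-injective, $\phi$ carries its class onto the class of $\phi h$. The inequality follows since $\phi$ is injective.

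The last assertion holds because any two nonabelian free groups of finite rank can play the roles of $\E$ and $\F$.
\end{proof}

\begin{lemma}\label{l:free product}
Let $\F_1,\F_2$ be copies of $\F$, and let $x\in\F_1$, $y\in\F_2$. Then the element $xy\in\F_1*\F_2$ satisfies
$$\num'_{m+n}(xy)\ge\num'_m\,x\cdot\num'_n\,y.$$
\end{lemma}

\begin{proof}
Take admissible representations of $x$ and $y$, of genus $m$ and $n$, with images $A\le\F_1$ and $B\le\F_2$. By normal forms in free products, together they give an injective representation of $xy$ on $H_m*H_n=H_{m+n}$. Its image $A*B$ meets $\F_1$ in $A$ and $\F_2$ in $B$, so different pairs $(A,B)$ give different images. It remains to see that $A*B$ is root-closed.

Let $1\ne t^j\in A*B$ with $j\ge1$. After conjugating by an element of $A*B$, we may assume that either $t^j\in A\cup B$, or the normal form of $t^j$ begins and ends in different factors. The reduced words for $t$ and $t^j$ involve the same letters, begin with the same letter, and end with the same letter. So in the first case $t$ lies in the same factor as $t^j$, and $t\in A\cup B$ because $A$ and $B$ are root-closed. In the second case the normal form of $t^j$ is that of $t$ repeated $j$ times. All its terms lie in $A\cup B$, and so $t\in A*B$.
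\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:product}]
Take $\E=\F_1*\F_2$. For $x\in\F_1$ and $y\in\F_2$, Corollary~\ref{c:independent} and Lemma~\ref{l:free product} give
\begin{equation}\label{e:product}
\num'_{m+n}\,\phi(xy)\ge\num'_m\,x\cdot\num'_n\,y.
\end{equation}
Now take the supremum over $x$ and $y$.
\end{proof}

\section{Preserving genus}\label{s:genus}
To pass to minimal representations we need the genus of $\phi(xy)$. The first lemma replaces \cite[Lemma 6.1]{bf}.

\begin{lemma}\label{l:preserve}
If $x\in[\E,\E]$ has genus $g\ge1$ and $K\ge12g$, then $\phi_K(x)$ has genus $g$.
\end{lemma}

\begin{proof}
Let $d=\genus\phi(x)$. Then $1\le d\le g$, since $\phi$ is an injective homomorphism. Write $\phi(x)=[y_1,z_1]\cdots[y_d,z_d]$ and regard the right side as a product of $4d$ elements $y_j^{\pm1}$, $z_j^{\pm1}$. As $3(4d-1)<K$, Lemma~\ref{l:three} provides a $k\le K$ for which $\rho_k$ respects this product. Since $\rho_k$ also respects inversion,
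$$x=\rho_k(\phi(x))=[\rho_k(y_1),\rho_k(z_1)]\cdots[\rho_k(y_d),\rho_k(z_d)].$$
Hence $g\le d$.
\end{proof}

The second lemma is classical; see \cite{gt} and \cite[Lemma 7.2]{bf}. We include the standard transversality proof.

\begin{lemma}\label{l:add}
If $x\in[\F_1,\F_1]$ and $y\in[\F_2,\F_2]$, then in $\F_1*\F_2$
$$\genus xy=\genus x+\genus y.$$
\end{lemma}

\begin{proof}
Only ``$\ge$'' needs proof. Form a graph $X$ by joining roses for $\F_1$ and $\F_2$ with an edge. The midpoint $p$ of this edge cuts $X$ into halves $X_i$ with $\pi_1(X_i,p)=\F_i$. Let $g=\genus xy$. There is a map $\psi:\surface_g\to X$, transverse to $p$, such that $\partial\surface_g$ is the union of two arcs $\alpha_1,\alpha_2$ that meet $\psi^{-1}(p)$ only at their endpoints and map to loops in $X_1,X_2$ representing $x,y$.

The compact $1$-manifold $\psi^{-1}(p)$ has two boundary points, so it consists of one arc $\gamma$ and some circles. Cut $\surface_g$ along it, and let $\Sigma_i$ be the piece containing $\alpha_i$. Then $\Sigma_i$ maps into $X_i$, and $\Sigma_1\ne\Sigma_2$. The boundary circle $\alpha_1\cup\gamma$ of $\Sigma_1$ represents $x$. Its other boundary circles map to $p$, so we may cap them with disks mapped to $p$. This shows that $\genus x$ is at most the genus of $\Sigma_1$. Likewise $\genus y$ is at most the genus of $\Sigma_2$. The genera of subsurfaces of $\surface_g$ with disjoint interiors sum to at most $g$, and the lemma follows.
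\end{proof}

\section{Proof of the results for minimal representations}

\begin{cor}
The functions $\hat f'_\F$ and $\hat f_\F$ are the same for all $\F$.
\end{cor}

\begin{proof}
Apply Corollary~\ref{c:independent} with $K=12g$ to the elements of genus $g$. By Lemma~\ref{l:preserve}, their images also have genus $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:minimal}]
Proposition~\ref{p:genus1} gives $\hat f'_\F(1)\ge2$. Let $x\in\F_1$ and $y\in\F_2$ have genus $m$ and $n$, and take $K=12(m+n)$. By Lemmas~\ref{l:add} and~\ref{l:preserve}, $\phi_K(xy)$ has genus $m+n$. So \eqref{e:product} yields
$$\hat f'_\F(m+n)\ge\num'_m\,x\cdot\num'_n\,y,$$
and we take the supremum over such $x$ and $y$.
\end{proof}

\end{document}
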